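# Charge inversion in DNA–amphiphile complexes beyond mean field: Rigorous thresholds and continuity of the binding isotherm

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the Kuhn–Levin–Barbosa model of DNA and cationic amphiphiles, keeping all Coulomb and hydrophobic correlations along the polyion. For the original parameters (220 base pairs, 18 mM salt, hydrophobicity $\chi=-3.5\,k_BT$), we prove that all but a fraction $2\times10^{-5}$ of the complexes are positive once the free amphiphile concentration reaches 0.21 mM. The mean-field equations have no neutral or positive solution below 2.1 mM. A concentration of 0.21 mM also inverts the mean charge of every sufficiently long molecule. For long molecules and very hydrophobic amphiphiles, the threshold obeys $\ln\rho_s^*=2\beta\chi+O(\ln|\beta\chi|)$. Finally, we prove that the binding isotherm of the infinite chain is continuous for all parameters, although the $1/r$ interaction is not summable. This confirms the conjecture that the discontinuous binding transition is a mean-field artifact.

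PACS: 05.70.Ce, 61.20.Qg, 61.25.Hq

## 1. Introduction

Non-viral gene delivery requires a negatively charged polynucleotide to approach a membrane of the same sign. Cationic amphiphiles can remove this barrier by binding to DNA and reversing its charge. Because they are toxic, one wants to know how little amphiphile is enough.

Kuhn, Levin and Barbosa [1] addressed this question with a model in which each phosphate can carry a ring of surfactants. In mean-field theory they found charge inversion for sufficiently hydrophobic molecules, preceded by a discontinuous binding transition. They suggested that the discontinuity was caused by the approximation. With one surfactant per site, the hydrophobic interaction has been treated exactly [2,3], but the electrostatics remained at the mean-field level and inversion is then impossible. Later adsorption theories [4,5] also use the mean field. Correlations, on the other hand, are known to drive charge inversion by multivalent ions [6]. We know of no controlled treatment of them in the ring model.

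In this paper we bound the partition function of the ring model directly. A full ring behaves as a multivalent ion, and the resulting correlations lower the inversion concentration by more than a factor of ten. We also settle the question of the discontinuity. The classical theorem excluding one-dimensional transitions [7] requires an interaction with a finite first moment, so it does not apply here. Uniqueness of the equilibrium state is known for the log-gas [8], through a convexity argument that does not accommodate hydrophobic attraction (see [9] for a review).

## 2. The model

The polyion is an open chain of $Z$ phosphates with spacing $b$. Each site is empty, or carries one counterion, or carries a ring of surfactants. A ring is a nonempty subset $T$ of $M\equiv l_{max}\ge3$ equally spaced positions on a circle of radius $a$.

Let $l_i$ be the number of surfactants on site $i$, $n_i$ the number of cations of either kind, and $q_i=n_i-1$ the site charge. The complex has $N_c$ counterions, $N_s$ surfactants, $N=N_c+N_s$ cations, and net charge $Q=N-Z$. Energies are in units of $k_BT$, $\xi$ is the Manning parameter, and $\varepsilon=-\beta\chi\ge0$.

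The interactions are those of Eqs. (4)–(7) of Ref. [1]:

$$E_1=\frac{\xi}{2}\sum_{i\ne j}\frac{q_iq_j}{|i-j|},\qquad E_2=-\varepsilon\sum_{i:\ l_il_{i+1}>0}\frac{l_i+l_{i+1}}2,\qquad E_3=\sum_iE(T_i).\tag{1}$$

The ring energy $E(T)$ contains $u_j=\xi b/[2a\sin(\pi j/M)]$ for each pair of molecules $j$ positions apart, and $-\varepsilon$ for each adjacent pair. We write the energy of a full ring as $M(u-\varepsilon)$.

For dilute DNA, the solution is a reservoir with activities

$$z=\pi a_c^3\rho_s/6,\qquad z_c=M\pi a_c^3\rho_+/6 .$$

Here $a_c$ is the ionic diameter, $\rho_s$ and $\rho_+$ are the densities of *free* amphiphiles and counterions, and $M$ counts the azimuthal positions of a counterion. The solvation free energy, Eq. (15) of Ref. [1], has the form $\Gamma Q^2/Z$ with $\Gamma\ge0$. We omit the non-extensive size dependence of the translational entropy of a complex. The partition function is then

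$$\Xi=\sum e^{-E},\qquad E=E_1+E_2+E_3+\Gamma Q^2/Z-N_c\ln z_c-N_s\ln z .\tag{2}$$

No approximation is made beyond this point.

## 3. The free energy

**The Coulomb energy.** Following the idea of Onsager [10], in the sharp form used by Cohn and Kumar [11], we split $1/|j|$ into a positive definite part and a nonnegative remainder. We use Vaaler's function [12],

$$V(x)=\frac{\sin^2\pi x}{\pi^2}\Big[\frac2x+\sum_{m\ne0}\frac{\operatorname{sgn}m}{(x-m)^2}\Big]=2\int_0^1\Big[(1-t)\cot\pi t+\frac1\pi\Big]\sin(2\pi tx)\,dt .\tag{3}$$

The second equality, and the nonnegativity of the bracket in the integral, are proved in Ref. [12]. The kernel $h(j)=V(j/M)/j$, with $h(0)=2/M$, is therefore a positive mixture of kernels $\sin(\theta j)/j$ with $0<\theta\le2\pi/M$. It is positive definite, and its Fourier series $\hat h(\theta)$ vanishes for $2\pi/M\le|\theta|\le\pi$.

Let $w(j)=1/j-h(j)$ for $j\ge1$, and put $x=j/M$. The identity $\pi^2/\sin^2\pi x=\sum_m(x-m)^{-2}$ gives

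$$w(j)=\frac{\sin^2\pi x}{\pi^2j}\sum_{m\ge0}\Big(\frac1{x+m}-\frac1{x+m+1}\Big)^2\ \ge\ \frac1j\Big[\frac{\sin\pi x}{\pi x(1+x)}\Big]^2 .\tag{4}$$

We need two sums:

$$W\equiv\sum_{j\ge1}w(j)=\ln M-1+\frac1M,\qquad \sum_{j\ge1}jw(j)\le\frac{M-1}2 .\tag{5}$$

The second follows because the series in Eq. (4) is at most $1/x^2$, and $\sum_{j\ge1}(\sin\pi x/\pi x)^2=(M-1)/2$. For the first, note that $V=1$ at the positive integers, so that

$$\sum_{r=0}^{M-1}\hat h(\theta+2\pi r/M)=M\sum_mh(Mm)e^{iMm\theta}=2-2\ln|2\sin(M\theta/2)| .$$

As $\theta\to0$, the terms with $r\neq0$ vanish. Substituting into $2W=\lim_{\theta\to0}[-2\ln|2\sin(\theta/2)|-\hat h(\theta)+2/M]$ gives $W$.

Discarding the nonnegative form $\sum_{i,j}q_iq_jh(i-j)$, we have

$$E_1/\xi\ge\sum_{i<j}w(j-i)q_iq_j-\frac1M\sum_iq_i^2 .$$

Inserting $q_i=n_i-1$ and using Eq. (5), we obtain for every configuration

$$\frac{E_1}\xi\ge\sum_{i<j}w(j-i)\,n_in_j-\frac1M\sum_in_i^2-(\ln M-1)(Z+2Q)-\frac{M-1}2 .\tag{6}$$

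For a neutral complex $\sum n_i^2\le MZ$, so $E_1\ge-\xi Z\ln M-O(1)$. Equation (13) below shows that a lattice of full rings with spacing $M$ attains this bound to leading order. For $\xi=4.17$ and $M=15$ the minimum is $-11.3\,k_BT$ per phosphate. The mean-field value of $E_1$ at neutrality is zero.

**A lower bound on the free energy.** Since $w\ge0$, we may keep in Eq. (6) only the interactions between consecutive occupied sites. The resulting gas can be summed at constant pressure, as in Takahashi's method [13].

Let $\alpha$ denote an occupied state of a site, holding $n_\alpha$ cations. Its activity $A_\alpha$ is $z_c$ for a counterion and $z^{|T|}e^{-E(T)}$ for a ring. For real $\tau$ and $p>0$, define

$$K(\alpha,\alpha')=\sum_{j\ge1}\exp\big[-pj-\xi n_\alpha n_{\alpha'}w(j)-\delta_{j1}E_2(\alpha,\alpha')\big],$$

where $E_2(\alpha,\alpha')$ is the hydrophobic energy of one bond. Suppose that numbers $\sigma_\alpha$ satisfy

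$$K(\alpha,\alpha')\le e^{-\sigma_\alpha-\sigma_{\alpha'}},\qquad \Lambda\equiv\sum_\alpha A_\alpha\, e^{\tau n_\alpha+\xi n_\alpha^2/M-2\sigma_\alpha}<1 .\tag{7}$$

Then

$$\sum e^{-E-\lambda Q}\le C_0\,e^{-Z\Omega},\tag{8}$$

where

$$\Omega=\tau-p-\xi(\ln M-1),\quad \lambda=2\xi(\ln M-1)-\tau,\quad C_0=e^{\xi(M-1)/2}\Big[1+\frac{e^{2\max\sigma_\alpha}\Lambda}{(e^p-1)(1-\Lambda)}\Big].\tag{9}$$

To see this, write $-\xi(\ln M-1)(Z+2Q)+\lambda Q=Z(\Omega+p)-\tau N$ in Eq. (6), and drop $\Gamma Q^2/Z$. If the occupied sites are $x_1<\dots<x_r$, multiply the weight by $e^{p(Z-x_r)}\ge1$. Now sum freely over $x_1$ and over the gaps. The first sum gives $1/(e^p-1)$, and each gap gives a factor $K$. By Eq. (7), the remaining sum over states is at most $e^{2\max\sigma_\alpha}\Lambda^r$. Summing over $r$ and adding the empty chain gives Eq. (8).

**Splicing two states.** For a random configuration $X$ with entropy $S(X)$, let $\Phi(X)=\langle E\rangle-S(X)$. The Gibbs principle states that $\Phi\ge-\ln\Xi$, with equality in equilibrium.

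Take independent random configurations $X$ and $Y$. Let $\eta_i\in\{0,1\}$ be an independent stationary Markov chain with mean $\delta$ and covariance $\delta(1-\delta)e^{-k|i-j|}$. The spliced configuration $X'$ copies $Y$ where $\eta_i=1$, and $X$ elsewhere.

The entropy of $X$ on any set of sites is at least the sum, over that set, of $S(X_i|X_1,\dots,X_{i-1})$. The same holds for $Y$. Hence

$$S(X')\ge(1-\delta)S(X)+\delta S(Y)+I,$$

where $I\ge0$ is the mutual information between $X'$ and $\eta$.

One-site energies average linearly in $\delta$. A pair energy $J$ between sites $i$ and $j$ exceeds its linear average by

$$-\delta(1-\delta)(1-e^{-k|i-j|})\,[J(X_i,X_j)+J(Y_i,Y_j)-J(X_i,Y_j)-J(Y_i,X_j)] .$$

Put $D_i=n_i^X-n_i^Y$ and $R_t=\sum_{i,j}D_iD_je^{-t|i-j|}\ge0$. Apart from the factor $\delta(1-\delta)$, the total excess consists of three parts:

- the Coulomb part, $\frac\xi2\big[k\sum D_i^2-\int_0^kR_t\,dt\big]$;
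- the solvation part, $\frac\Gamma Z\big[R_k-(\sum D_i)^2\big]$;
- the hydrophobic part, which is at most $k(|E_2(X)|+|E_2(Y)|)$.

We have $\sum D_i^2\le M(N_X+N_Y)$ and $R_k\le M^2Z\coth(k/2)$. To bound $R_t$ from below, take the vector with entries $1$ at the two ends and $1-e^{-t}$ elsewhere. The matrix $e^{-t|i-j|}$ maps it to the constant vector $1+e^{-t}$. The Cauchy–Schwarz inequality then gives

$$R_t\ge\frac{(\sum D_i)^2}{1+(Z-1)\tanh(t/2)}\ge\frac{(Q_X-Q_Y)^2}{1+Zt/2}.$$

Collecting terms,

$$\Phi(X')\le(1-\delta)\Phi(X)+\delta\Phi(Y)-I+\delta(1-\delta)\Theta,\tag{10}$$

$$\Theta=k\Big\langle\frac{\xi M}2(N_X+N_Y)+|E_2(X)|+|E_2(Y)|\Big\rangle-\Big[\xi\ln\Big(1+\frac{Zk}2\Big)+\Gamma\Big]\frac{\langle(Q_X-Q_Y)^2\rangle}Z+\Gamma M^2\coth\frac k2 .$$

**The charge of a long chain.** Let $X$ be the equilibrium state, and suppose that Eq. (8) holds with $\lambda$, $\Omega$ and $C_0$ independent of $Z$. Let $Y$ be a periodic configuration with charge $q\ne0$ per site and energy

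$$E(Y)=Z[\xi q^2\ln Z+\Gamma q^2+e_Y]+o(Z).$$

Since $\Phi(X')\ge\Phi(X)$, dividing Eq. (10) by $\delta$ and letting $\delta\to0$ gives $-\ln\Xi\le E(Y)+\Theta$. Equation (8) and Jensen's inequality give $-\ln\Xi\ge Z\Omega-\lambda\langle Q\rangle-\ln C_0$.

We combine these two bounds using $(Q_X-Q_Y)^2\ge Q_Y^2-2Q_XQ_Y$ and $|E_2(X)|\le\varepsilon(Z+Q_X)$. The terms $\xi q^2\ln Z$ and $\Gamma q^2$ cancel, leaving

$$\Omega-e_Y-\xi q^2\ln(2/k)-kB\le[2q\xi\ln Z+O(1)]\,\langle Q\rangle/Z+o(1),$$

where $B=\xi M(2+q)/2+\varepsilon+\lim|E_2(Y)|/Z$. Choosing $k=\xi q^2/B$, we find

$$\liminf_{Z\to\infty}\ q\,\frac{2\xi\ln Z}Z\langle Q\rangle\ \ge\ \Omega-\Omega_Y,\tag{11}$$

$$\Omega_Y=e_Y+\xi q^2\Big[1+\ln\frac{2B}{\xi q^2}\Big].\tag{12}$$

Thus, whenever $\Omega>\Omega_Y$, the mean charge of a long complex has the sign of $q$.

For full rings with spacing $d\ge2$, put $n=M/d$ and $q=n-1$. Adding the ring–ring, ring–phosphate and phosphate–phosphate harmonic sums gives

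$$e_Y=n(u-\varepsilon-\ln z)-\xi n^2\ln d+\xi q^2(\gamma-1),\tag{13}$$

where $\gamma$ is Euler's constant.

**The infinite chain.** Let $\nu$ be a translation-invariant distribution on the infinite chain, and write $\langle q_0q_j\rangle=\int_{-\pi}^{\pi}e^{ij\theta}d\mu(\theta)$. Define

$$f(\nu)=-\xi\int\ln|2\sin(\theta/2)|\,d\mu+e_{loc}(\nu)-s(\nu).\tag{14}$$

Here $s$ is the entropy per site, and $e_{loc}$ is the mean per site of $E_2+E_3$ and the activity terms. The Coulomb term is the increasing limit, as $k\downarrow0$, of

$$e_k(\nu)=-\frac\xi2\int\ln(2\cosh k-2\cos\theta)\,d\mu=\frac\xi2\Big[\sum_{j\ne0}\frac{e^{-k|j|}}{|j|}\langle q_0q_j\rangle-k\langle q_0^2\rangle\Big].$$

Each $e_k$ is continuous and affine, while $s$ is affine and upper semicontinuous [14]. Hence $f$ is affine and lower semicontinuous on the compact set of invariant distributions.

We first show that $-Z^{-1}\ln\Xi\to\min f$. If $f(\nu)<\infty$, the restriction of $\nu$ to $Z$ sites has $\Phi/Z\to f(\nu)$. Indeed, the sums $\sum_{j<Z}(1-j/Z)\cos(j\theta)/j$ converge to $-\ln|2\sin(\theta/2)|$ and are dominated by a constant plus $|\ln|\theta||$. Also $\langle Q^2\rangle/Z^2\to\mu(\{0\})=0$.

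Conversely, average the equilibrium state over the choice of origin, and let $\nu$ be a limit point as $Z\to\infty$. The kernel $(1-e^{-k|j|})/|j|=\int_0^ke^{-t|j|}dt$ is positive definite, so $\liminf\langle E_1\rangle/Z\ge e_k(\nu)$ for every $k$. Subadditivity gives $\limsup S/Z\le s(\nu)$. Thus $\liminf(-Z^{-1}\ln\Xi)\ge f(\nu)$ along the subsequence. This proves the limit, and shows that every such $\nu$ minimizes $f$.

We next show that *the minimizer is unique*, by a version of Landau's domain-wall argument [15]. The minimizers form a compact face of the set of invariant distributions, so their extreme points are ergodic. If uniqueness failed, there would be two distinct ergodic minimizers. Splice their restrictions with $\delta=1/2$. Since $\Phi(X')\ge-\ln\Xi$, Eq. (10) gives

$$I\le CkZ+o(Z),\tag{15}$$

with $C$ independent of $k$.

The two minimizers give different means to some local observable. Average this observable in $X'$ over $\lceil k^{-1/2}\rceil$ sites around site $i$. As $k\to0$, this window contains no switch of $\eta$ with probability tending to one. By the ergodic theorem, the average then identifies $\eta_i$ with an error probability $p_k\to0$.

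Now fix $v>0$ and sample $\eta$ every $L=\lceil v/k\rceil$ sites. The samples form a Markov chain with switching probability $(1-e^{-kL})/2$. With $s_2$ the binary entropy, Fano's inequality gives

$$I\ge\frac ZL\Big[s_2\Big(\frac{1-e^{-kL}}2\Big)-s_2(p_k)\Big]-O(1).$$

Compare this with Eq. (15), letting $Z\to\infty$ and then $k\to0$. We obtain $s_2\big((1-e^{-v})/2\big)\le Cv$ for every $v>0$. This is false for small $v$, where the left side behaves as $\frac v2\ln\frac1v$. The minimizer is therefore unique.

## 4. Results and Conclusions

We take the DNA parameters of Refs. [1,16]: $\xi=4.17$, $M=15$, $a=10b=17$ Å and $a_c=7.04$ Å. Then $u=2.8204$ and $z=0.110\,\rho_s$, with $\rho_s$ in mol/l. At 18 mM salt, $z_c=0.0297$ and $\Gamma\approx3.6$. Our estimates hold throughout the range

$$3.5\le\varepsilon\le5,\qquad z_c\le0.03,\qquad 0\le\Gamma\le4,\qquad z=z_0e^{\Delta},\quad\Delta\ge0,\tag{16}$$

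where $z_0=e^{u-\varepsilon-10}$. This activity corresponds to $\rho_0\simeq6.93\,e^{\beta\chi}$ mM. To satisfy Eq. (7) we choose

$$p=2,\qquad\tau=7.21-\Delta,\qquad\sigma_\alpha=1.7+0.65\,n_\alpha-c_\alpha/2 .$$

Here $c_\alpha=0$ for a counterion, and $c_\alpha=c_l=\max\{0,\varepsilon l-5.4(l-1)\}$ for a ring of $l$ molecules.

**The first condition in Eq. (7).** Equation (4) gives the following lower bounds.

| $j$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $\xi w(j)$ | 3.6 | 1.5305 | 0.8447 | 0.5112 | 0.3208 | 0.2031 |

| $j$ | 7 | 8 | 9 | 10 | 11 | 12 | $\ge13$ |
|---|---|---|---|---|---|---|---|
| $\xi w(j)$ | 0.1274 | 0.0781 | 0.0460 | 0.0256 | 0.0131 | 0.0058 | 0 |

Since $nn'\ge n+n'-1$, the energy at $j=1$, including the hydrophobic bond, is at least

$$3.6+0.9(n+n'-2)-(c_\alpha+c_{\alpha'})/2 .$$

Hence $K\le e^{(c_\alpha+c_{\alpha'})/2}\tilde K(n,n')$, where

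$$\tilde K(n,n')=e^{-5.6-0.9(n+n'-2)}+\sum_{j\ge2}e^{-2j-\xi nn'w(j)} .$$

We need $-\ln\tilde K\ge3.4+0.65(n+n')$. The left side is concave in each variable separately, so it suffices to check the corners $(1,1)$, $(1,15)$ and $(15,15)$. There the tables give $-\ln\tilde K>4.71$, $13.805$ and $23.9$. The required values are $4.7$, $13.8$ and $22.9$.

**The second condition in Eq. (7).** The counterion contributes at most $0.03\,e^{2.788}<0.488$ to $\Lambda$. With $m=l(15-l)$, the rings of size $l$ contribute

$$\Lambda_l=e^{-3.4+0.08l-0.278m+c_l}\sum_{|T|=l}e^{l(u-\varepsilon)-E(T)} .$$

Since $c_1=\varepsilon$ and $c_{15}=0$, we have $\Lambda_1<0.186$ and $\Lambda_{15}<0.111$.

For $2\le l\le14$, let $T$ consist of $r$ arcs, and let $m_j$ count its occupied–vacant pairs at angular distance $j$. Then

$$l(u-\varepsilon)-E(T)=\tfrac12\sum_{j=1}^7u_jm_j-\varepsilon r .$$

Here $\sum m_j=m$, $m_1=2r$, and $m_j\le2\min(l,15-l)\le m/4$. With $u_j=0.2085/\sin(\pi j/15)$, this gives

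$$\tfrac12\sum_ju_jm_j\le\frac{u_7m}2+(u_1-u_7)r+\frac m8\sum_{j=2}^6(u_j-u_7)\le0.175m+0.8r .$$

There are $\frac{15}r\binom{l-1}{r-1}\binom{14-l}{r-1}$ such rings, which is at most $15[(m-14)/2]^{r-1}/(r-1)!$. Setting $y=e^{0.8-\varepsilon}<0.068$, we find $\sum_Ty^r\le15y\,e^{0.034(m-14)}$. Moreover, $\ln(ye^{c_l})\le\max(-2.7,\,1.2-0.4l)$. Therefore

$$\Lambda_l\le0.312\,\exp[\max(-2.7,\,1.2-0.4l)+0.08l-0.069m].$$

For $l=2,\dots,14$, the exponentials are at most $10^{-3}$ times

$$292,\ 107,\ 45,\ 22,\ 12,\ 8,\ 6,\ 5,\ 5,\ 8,\ 15,\ 32,\ 79 .$$

These rings contribute less than $0.199$ in total, so $\Lambda<0.99$. Equation (8) thus holds with

$$\Omega>-1.9126-\Delta,\qquad0<\lambda<7.04+\Delta,\qquad C_0<e^{55}.\tag{17}$$

**Inversion of a 220 base pair segment.** For $Z=440$, place 34 full rings on sites $6,19,\dots,435$ and leave the other sites empty. This configuration has $N_s=510$ and $Q=70$. In terms of harmonic numbers,

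$$\frac{E_1}\xi=\frac{225}{13}\,34(H_{34}-1)+440(H_{440}-1)-30\sum_{j=0}^{33}H_{5+13j}.$$

The first two terms are smaller than $1834.95$ and $2492.66$. Since $H_n>\gamma+\ln(n+\frac12)$, the last sum exceeds $34\gamma+\sum_j\ln(5.5+13j)>192.635$. Hence $E_1<-1451.4\,\xi$, and

$$E<-6052.3+44.6+510(10-\Delta)=-907.7-510\Delta .$$

Dividing Eq. (8) by $\Xi\ge e^{-E}$ gives $\langle e^{-\lambda Q}\rangle<e^{-11-70\Delta}$. The Markov and Jensen inequalities now yield our main result.

*For $Z=440$ and all parameters in the range (16),*

$$\operatorname{Prob}(Q\le0)<2\times10^{-5}\Big(\frac{\rho_0}{\rho_s}\Big)^{70},\qquad\langle Q\rangle>\frac{11+70\Delta}{7.04+\Delta}.\tag{18}$$

A free amphiphile concentration of 0.21 mM therefore suffices at $\chi=-3.5\,k_BT$, and 0.047 mM suffices at $\chi=-5\,k_BT$. All configurations with $Q\le0$ together weigh less than our single trial configuration. The most probable composition $(N_c,N_s)$, which is the quantity considered in Ref. [1], is thus inverted as well.

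**Comparison with mean-field theory.** At $\varepsilon=3.5$, the stationarity conditions for the functional of Ref. [1] read

$$\frac{p_l}{p_0}=\zeta_l\,z^l\exp\big[-2A\bar ql+\varepsilon(1-1/Z)(lP+\beta_s)\big].$$

Here $p_0$ and $p_l$ are the fractions of empty sites and of rings of size $l$, and $\bar q=Q/Z$. The other quantities satisfy $P=\sum_{l\ge1}p_l\le1$, $\beta_s=N_s/Z\le1+\bar q$, and $A=\xi(H_Z-1)+\Gamma>\varepsilon$. For $l\ge2$, Eq. (12) of Ref. [1] gives

$$\zeta_l=\exp[15\,s_2(l/15)+0.0453\,l^2]\simeq433,\ 2.73\times10^3,\ 1.24\times10^4,\ \dots$$

Since $\bar q=\sum_{l\ge2}(l-1)p_l-p_0$, any solution with $\bar q\ge0$ must obey

$$\sum_{l\ge2}(l-1)\,\zeta_l\,(ze^\varepsilon)^l\ge e^{-\varepsilon}\simeq0.0302 .$$

At $ze^\varepsilon=0.0078$ the left side is only $0.0291$. Mean-field theory therefore needs $\rho_s>2.1$ mM merely to neutralize the complex. At $10\rho_0$, where it still predicts a negative complex, Eq. (18) gives $\langle Q\rangle>18$.

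**Long molecules.** For rings with spacing $d=13$, Eqs. (12) and (13) give $B<72.37$ and

$$\Omega_Y<11.5385-14.2400+0.7766-15\Delta/13=-1.9249-15\Delta/13 .$$

With $q=2/13$, Eqs. (11) and (17) show that, *throughout the range (16),*

$$\liminf_{Z\to\infty}\frac{2\xi\ln Z}Z\langle Q\rangle\ \ge\ 0.07+\ln\frac{\rho_s}{\rho_0}.\tag{19}$$

The same concentration $\rho_0$ inverts all sufficiently long molecules, despite their diverging charging energy per site.

**Strongly hydrophobic amphiphiles.** Now fix any $\xi$, $M$, $a/b$, $\Gamma$ and $0<z_c<1$. Let $\varepsilon$ be large, and put $x=\ln z+2\varepsilon$. The total hydrophobic energy is at least $-2\varepsilon N_s$. The Fourier series of $1/|j|$ is at least $-2\ln2$, so $E_1\ge-\xi\ln2\sum q_i^2$. Summing site by site, we find that Eq. (8) holds for every $\lambda\ge x$, with

$$C_0=1,\qquad\Omega=-\ln\big(z_c+2^{M+\xi M^2}e^\lambda\big).$$

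If $x>0$, take $\lambda=x$ and let $Y$ have a full ring on every site. Then $\Omega_Y=-Mx+O(\ln\varepsilon)$, so $\Omega-\Omega_Y\ge(M-1)x-O(\ln\varepsilon)$, with $q>0$.

If $x\le-2\ln\varepsilon$, take $\lambda=-2\ln\varepsilon$. Let $Y$ have counterions everywhere except for one vacancy every $d=\lceil\varepsilon\rceil$ sites. Then $\Omega-\Omega_Y\ge|\ln z_c|/d-O(\varepsilon^{-2}\ln\varepsilon)>0$, with $q<0$.

By Eq. (11), *the mean charge of a long complex is negative for $z\le\varepsilon^{-2}e^{-2\varepsilon}$ and positive for $z\ge\varepsilon^{C}e^{-2\varepsilon}$,* where $C$ is independent of $\varepsilon$. Every change of sign therefore occurs at

$$\ln z^*=2\beta\chi+O(\ln|\beta\chi|).\tag{20}$$

The constant $C$ is large, so this is an asymptotic law. Equations (18) and (19) are the relevant bounds for ordinary surfactants.

**The binding transition.** By the uniqueness proved in Section 3, the translation-averaged equilibrium states converge to the minimizer of $f$. If $z_j\to z$, lower semicontinuity shows that every limit point of the corresponding minimizers is the minimizer at $z$. Consequently, *for all $\xi>0$, $\varepsilon\ge0$, $\Gamma\geq0$ and $z_c>0$, the isotherm $\beta_s(z)=\lim_{Z\to\infty}\langle N_s\rangle/Z$ exists and is continuous for $z>0$.*

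This proves the conjecture of Ref. [1]. The proof is unchanged if one adds any pair interaction of order $|i-j|^{-3}$, since that adds a continuous affine term to $f$ and $O(kZ)$ to $\Theta$. In particular, the isotherm remains continuous when the bound charges interact from their actual positions on the cylinder.

We have shown that the ring model inverts the charge of DNA at less than one tenth of the concentration its mean-field theory requires, and that binding involves no jump. The concentration $\rho_0$ is a sufficient one: we have not located the exact threshold, which may be considerably lower. The numerical values also refer to the interactions (1), which place the site charges on the axis and so overestimate the attraction between a ring and the neighboring phosphates. A quantitative estimate of the dose needed for gene delivery should therefore include both the correlations treated here and the finite radius of the rings.
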